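\documentclass[prl,aps,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}{{\mathrm T}}

\begin{document}

\title{Optimal entanglement between two magnon modes via Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entanglement the Kerr effect can sustain between two magnon modes that share a lossy microwave cavity. In the linearized theory at zero temperature, the supremum of the logarithmic negativity at cooperativities $C_1,C_2$ is exactly $\frac12\ln[(1+C_1)(1+C_2)/(1+C_1+C_2)]$. No coherent drive, however modulated, exceeds this value. A single tone approaches it in the steady state when the two magnon modes have opposite Bogoliubov frequencies. We extend the formula to thermal baths and solve the scheme in closed form for equal spheres at finite parameters. If instead the coupling $g$ and the magnon damping $\gamma<g$ are given and the cavity leakage is free, the optimum is $\frac23\ln(g/\gamma)$ up to a bounded additive term.
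\end{abstract}

\maketitle

{\it Introduction.--} Spheres of yttrium iron garnet (YIG) combine a high spin density with weak damping, so their uniform magnon mode couples strongly to microwave photons \cite{Tabuchi}. This makes them attractive for preparing entangled states of massive objects \cite{Review}. The magnon--photon coupling only exchanges excitations, and a further ingredient is needed to entangle. Magnetocrystalline anisotropy supplies one in the form of a Kerr effect \cite{Bistability}. Zhang, Scully and Agarwal showed that it entangles two spheres in a driven cavity \cite{ZSA}. They treated identical spheres, tuned the cavity to a pair-creation resonance, and evaluated the stationary logarithmic negativity $E_N$ numerically.

Later proposals have made the Kerr scheme nonreciprocal \cite{Spinning} or have used other resources: phonons \cite{LiZhu}, squeezed microwaves \cite{Squeezed}, frequency modulation \cite{Xie}, or a qubit \cite{Qubit}. The benchmark for two modes and one lossy mediator is the reservoir engineering of Wang and Clerk \cite{WC}. In our notation it gives $E_N\simeq\frac12\ln(C/2)$ at large cooperativity $C$ with a strongly damped mediator. It gives $E_N\to\ln(2+\kappa/\gamma)$ as $C\to\infty$ at fixed mediator and target damping rates $\kappa$ and $\gamma$. That scheme requires a direct pair-creation coupling to the mediator, which the Kerr model lacks. Upper limits are known for entanglement under local damping \cite{Linowski} and for dissipative squeezing \cite{Massel}, and there are noise thresholds beyond which no entanglement arises \cite{Threshold}. To our knowledge, the optimum of the Kerr model has not been found.

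In this Letter we find it at every cooperativity. We first derive an upper bound that holds for all detunings, Kerr coefficients and drives. We then construct single-tone steady states that approach the bound, even for unequal spheres. The Kerr effect alone thus reaches the asymptote $\frac12\ln(C/2)$ with the full bare cooperativity. By comparison, the scheme of Ref.~\cite{WC} falls short of it by $\ln(1/f)$ when the pair coupling is only a fraction $f$ of the bare one, as it is for a modulation sideband. Finally, we treat finite cavity leakage and show that $\ln(2+\kappa/\gamma)$ limits the steady state of every quadratic Hamiltonian of the three modes.

{\it Model and equation of motion.--} Two Kittel modes $m_s$ ($s=1,2$) couple to a cavity mode $a$. In the frame of the drive and in the rotating-wave approximation, the Langevin equations are \cite{ZSA}
\begin{equation}
\begin{split}
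\dot m_s={}&-(i\delta_s+\gamma_s)m_s-2i\Delta_s m_s^\dagger m_s^2-ig_sa\\
&+\Omega_s+\sqrt{2\gamma_s}\,m_s^{\rm in},\\
\dot a={}&-(i\delta_c+\kappa)a-i\sum_s g_sm_s+\Omega+\sqrt{2\kappa}\,a^{\rm in}.
\end{split}
\label{qle}
\end{equation}
Here $\delta_s,\delta_c$ are detunings, $\gamma_s,\kappa$ are amplitude damping rates, $\Delta_s\ne0$ are Kerr coefficients and $g_s>0$ are couplings. Besides the cavity drive $\Omega$, we allow the same tone to reach the spheres through antennas, with amplitudes $\Omega_s$. The optimum at fixed cooperativities will turn out not to need them. The inputs are thermal, and we write $N=2\bar n+1$ for the magnon baths and $N_c=2\bar n_c+1$ for the cavity bath. The cooperativities are
\begin{equation}
C_s=\frac{g_s^2}{\kappa\gamma_s}.
\end{equation}

As in Ref.~\cite{ZSA}, we linearize about the mean fields, and all our results refer to this linearized model. Let $\delta m_s=(X_s+iY_s)/\sqrt2$ and $\delta a=(X+iY)/\sqrt2$. The vector $\sigma=(X_1,Y_1,X_2,Y_2,X,Y)^\tp$ has the drift matrix
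\begin{equation}
A=\begin{pmatrix}
L_1-\gamma_1&0&g_1J\\
0&L_2-\gamma_2&g_2J\\
g_1J&g_2J&\delta_cJ-\kappa
\end{pmatrix},
\label{A}
\end{equation}
with
\begin{equation}
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
L_s=\begin{pmatrix}F_s&\tilde\delta_s-G_s\\-\tilde\delta_s-G_s&-F_s\end{pmatrix},
\end{equation}
where $G_s+iF_s=2\Delta_s\langle m_s\rangle^2$ and $\tilde\delta_s=\delta_s+4\Delta_s|\langle m_s\rangle|^2$. Every pair of real traceless matrices $L_s$ can be realized. One chooses $\langle m_s\rangle$ to give $G_s+iF_s$, the bias fields to give $\tilde\delta_s$, and the drives to make the mean fields stationary. We call a working point stable if all eigenvalues of $A$ have negative real parts.

The working point that will prove optimal is
\begin{equation}
\begin{gathered}
\tilde\delta_s=\pm\varepsilon\cosh2r_s,\qquad G_s=\pm\varepsilon\sinh2r_s,\\
F_s=0,\qquad \delta_c=0,
\end{gathered}
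\label{mirror}
\end{equation}
with the upper sign for $s=1$ and the lower for $s=2$. The Bogoliubov frequencies of the spheres are then $\pm\varepsilon$, and the cavity lies midway between them. The mechanism is clearest for $g_s=g$ and $r_s=r$. With $m_\pm=(\delta m_1\pm\delta m_2)/\sqrt2$, the Hamiltonian of the fluctuations becomes
\begin{equation}
\begin{gathered}
H_{\rm qf}/\hbar=m_+^\dagger\big(\varepsilon\beta+\sqrt2g\,\delta a\big)+{\rm H.c.},\\
\beta=m_-\cosh2r+m_-^\dagger\sinh2r .
\end{gathered}
\end{equation}
The cavity cools $m_+$, which in turn cools $\beta$. This squeezes $m_-$ and thereby entangles the spheres. Opposite Hamiltonians with a shared loss form a coherent quantum absorber \cite{SRZ}, an idea that Mamaev, Govia and Clerk applied to entangled cat states of two Kerr cavities \cite{MGC}. The cooling of Bogoliubov modes comes from Refs.~\cite{WC,KMC}. What we add is the optimum in the presence of magnon loss, and the proof that no other choice does better.

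{\it Entanglement between magnon modes.--} The fluctuations are Gaussian. We normalize their covariance matrix as $V_{ij}=\langle\sigma_i\sigma_j+\sigma_j\sigma_i\rangle$, so that $V=1$ in vacuum. It obeys
\begin{equation}
\dot V=AV+VA^\tp+2D,
\label{lyap}
\end{equation}
where $D=\diag(\gamma_1N,\gamma_2N,\kappa N_c)\otimes1_2$. Let $V_m$ be the magnon block of $V$, and let $\nu$ be its smallest symplectic eigenvalue after the partial transposition $Y_2\to-Y_2$. Then $E_N=\max(0,-\ln\nu)$ \cite{Negativity}. By Williamson's theorem, $\nu$ is the largest $\lambda$ for which
\begin{equation}
V_m\ge i\lambda\,[J\oplus(-J)].
\label{ppt}
\end{equation}
In particular, $\nu\le\sqrt{V_{xx}V_{yy}}$ for any two quadratures $x,y$ that become a canonical pair under the transposition.

We assume that either $N=N_c$ or $C_1=C_2$, and define
\begin{equation}
\nu_*^2=\frac{N\,[N+(C_1+C_2)N_c]}{(1+C_1)(1+C_2)}.
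\label{nustar}
\end{equation}
Our main result is
\begin{equation}
\sup E_N=\max(0,-\ln\nu_*),
\label{main}
\end{equation}
where the supremum runs over all stable working points with the given $\gamma_s$, $C_s$, $N$ and $N_c$. At zero temperature it reads
\begin{equation}
\sup E_N=\frac12\ln\frac{(1+C_1)(1+C_2)}{1+C_1+C_2}.
\end{equation}
Equation~(\ref{main}) also gives the exact tolerance to heating of the spheres. For $C_1=C_2=C$ and a cold cavity, entanglement is possible if and only if $N(N+2C)<(1+C)^2$.

We begin with the upper bound. The idea is to compare $V$ with a matrix on which the Kerr terms do not act. Related inequalities underlie the separability thresholds of Ref.~\cite{Threshold}. Here we need a quantitative version that includes the cavity. Fix $0<\lambda<\min(1,\nu_*)$ and consider the Hermitian matrix
\begin{equation}
Z=(i\lambda J)\oplus(-i\lambda J)\oplus Z_c ,
\end{equation}
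where $Z_c$ equals a real number $z_\pm$ on the eigenspace $iJ=\pm1$. Since $L_s$ is traceless, $L_sJ+JL_s^\tp=0$. Also, $Z_c$ commutes with $J$. Therefore
\begin{equation}
W=AZ+ZA^\tp+2D
\end{equation}
does not depend on $L_1$, $L_2$ or $\delta_c$.

Each $2\times2$ block of $W$ is a function of $J$, so $W$ splits into two $3\times3$ matrices. The one belonging to $iJ=+1$ has the entries
\begin{equation}
\begin{aligned}
W_{11}&=2\gamma_1(N-\lambda),& W_{13}&=-ig_1(z_+-\lambda),\\
W_{22}&=2\gamma_2(N+\lambda),& W_{23}&=-ig_2(z_++\lambda),\\
W_{33}&=2\kappa(N_c-z_+),& W_{12}&=0 .
\end{aligned}
\end{equation}
Both $W_{11}$ and $W_{22}$ are positive. Put $p_1=C_1/(N-\lambda)$ and $p_2=C_2/(N+\lambda)$. By the Schur complement, this matrix is positive semidefinite if and only if
\begin{equation}
4(N_c-z_+)-p_1(z_+-\lambda)^2-p_2(z_++\lambda)^2\ge0 .
\label{schur}
\end{equation}
We choose $z_+=[(p_1-p_2)\lambda-2]/(p_1+p_2)$, for which the left side equals
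\begin{equation}
\frac{4\,[1+p_1(N_c-\lambda)+p_2(N_c+\lambda)-p_1p_2\lambda^2]}{p_1+p_2}.
\end{equation}
Multiplying the square bracket by $N^2-\lambda^2>0$ gives
\begin{equation}
\begin{split}
&(1+C_1)(1+C_2)(\nu_*^2-\lambda^2)\\
&\qquad+(C_1-C_2)(N_c-N)\lambda .
\end{split}
\end{equation}
The first term is positive and the second vanishes by assumption, so Eq.~(\ref{schur}) holds. The sector $iJ=-1$ follows from $\lambda\to-\lambda$. Hence $W\ge0$, and Eq.~(\ref{schur}) also shows that $z_\pm\le N_c$.

Let $\Phi(t,t')$ be the propagator of $A$. Equation~(\ref{lyap}) gives
\begin{equation}
\begin{split}
V(t)-Z={}&\Phi(t,0)\,[V(0)-Z]\,\Phi(t,0)^\tp\\
&+\int_0^t\Phi(t,t')\,W\,\Phi(t,t')^\tp\,dt' .
\end{split}
\label{compare}
\end{equation}
At a stable working point the first term decays, so the steady state satisfies $V\ge Z$. The magnon block of this inequality is Eq.~(\ref{ppt}). Thus $\nu\ge\min(1,\nu_*)$, which is the upper bound in Eq.~(\ref{main}).

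The argument also covers pulsed and modulated drives, because Eq.~(\ref{compare}) holds for arbitrary $L_s(t)$ and $\delta_c(t)$. Suppose the magnons start in a separable Gaussian state and the cavity in an uncorrelated thermal state of covariance $N_c$. Then $V(0)\ge Z$, and the same bound holds at all times, whether or not the dynamics is stable.

{\it Reaching the optimum.--} We now take $\nu_*<1$ and show that the working points (\ref{mirror}) approach the bound. Two limits are involved, and we justify them first.

(i) Let $\kappa\to\infty$ at fixed $g_s^2/\kappa$. The vectors $(X_1,X_2)$ and $(Y_1,Y_2)$ then each have the damping and diffusion matrices
\begin{equation}
\begin{split}
\Gamma&=\diag(\gamma_1,\gamma_2)+\mathbf g\mathbf g^\tp/\kappa,\\
B&=N\diag(\gamma_1,\gamma_2)+N_c\,\mathbf g\mathbf g^\tp/\kappa,
\end{split}
\label{markov}
\end{equation}
with $\mathbf g=(g_1,g_2)^\tp$. Indeed, eliminating the cavity exactly at frequency $\omega$ gives Eq.~(\ref{markov}) with $\mathbf g\mathbf g^\tp$ multiplied by $\ell=\kappa/(\kappa-i\omega)$ in $\Gamma$ and by $|\ell|^2$ in $B$. For ${\rm Im}\,\omega\ge0$ we have $|\ell|\le1$, and $\ell\to1$ locally uniformly. Poles of the response in this half-plane would therefore stay bounded and accumulate at a pole of the limiting response. So if the limiting system is stable, the full system is stable for large $\kappa$. The spectra are $O(\omega^{-2})$ uniformly in $\kappa$, and $V_m$ converges by dominated convergence.

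(ii) Consider a drift $\varepsilon R+P$, where $R^\tp=-R$, $R^2=-1$, and $P$ converges as $\varepsilon\to\infty$. Write $\bar P=(P-RPR)/2$ for the average of $P$ over the rotations $e^{\theta R}$. If the limit of $\bar P$ is stable, then the system is stable for large $\varepsilon$, and its covariance tends to the solution of
\begin{equation}
\bar PV+V\bar P^\tp+2\bar D=0 .
\label{avg}
\end{equation}
To see this, conjugate the drift with $1+R(P-\bar P)/(2\varepsilon)$, which turns it into $\varepsilon R+\bar P+O(1/\varepsilon)$. Because $e^{\varepsilon Rt}$ is orthogonal and commutes with $\bar P$, the propagator decays exponentially, uniformly for large $\varepsilon$. Hence $V$ stays bounded. Dividing the stationary Eq.~(\ref{lyap}) by $\varepsilon$ shows that each limit point of $V$ commutes with $R$. Averaging the same equation over the rotations removes the term proportional to $\varepsilon$. The limit point therefore solves Eq.~(\ref{avg}), whose solution is unique.

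We apply (ii) to the two-mode system obtained in (i). Let $S=\diag(e^{r_1},e^{r_2})$ and $S'=\diag(e^{-r_1},-e^{-r_2})$, and set
\begin{equation}
\mathbf x=S\,(X_1,X_2)^\tp,\qquad \mathbf y=S'(Y_1,Y_2)^\tp .
\label{xy}
\end{equation}
This is a local squeezing followed by the partial transposition, so $\nu$ is the smallest symplectic eigenvalue in the variables $(\mathbf x,\mathbf y)$. The matrices $L_s$ of Eq.~(\ref{mirror}) now generate the common rotation $\dot{\mathbf x}=\varepsilon\mathbf y$, $\dot{\mathbf y}=-\varepsilon\mathbf x$, which we take as $\varepsilon R$. After averaging, $\mathbf x$ and $\mathbf y$ both have the damping $M=(S\Gamma S^{-1}+S'\Gamma S'^{-1})/2$ and the diffusion $Q=(SBS+S'BS')/2$. With $r_\pm=r_1\pm r_2$,
\begin{equation}
\begin{split}
M&=\begin{pmatrix}\Gamma_{11}&\Gamma_{12}\sinh r_-\\-\Gamma_{12}\sinh r_-&\Gamma_{22}\end{pmatrix},\\
Q&=\begin{pmatrix}B_{11}\cosh2r_1&B_{12}\sinh r_+\\B_{12}\sinh r_+&B_{22}\cosh2r_2\end{pmatrix}.
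\end{split}
\end{equation}
The symmetric part of $M$ is $M_0=\diag(\Gamma_{11},\Gamma_{22})>0$, so the averaged drift is stable. The limiting covariance is $U\oplus U$, where
\begin{equation}
MU+UM^\tp=2Q,
\label{U}
\end{equation}
and $\nu$ tends to the smaller eigenvalue of $U$.

It remains to choose $r_1$ and $r_2$. By our assumption, $\bar N=(N+C_sN_c)/(1+C_s)\ge1$ is the same for both spheres. Equation~(\ref{markov}) gives $B_{ss}=\bar N\Gamma_{ss}$ and $\det B=\nu_*^2\Gamma_{11}\Gamma_{22}$, and hence $B_{12}^2=(\bar N^2-\nu_*^2)\Gamma_{11}\Gamma_{22}$. We use the identities
\begin{align*}
\cosh2r_1\cosh2r_2&=\sinh^2r_++\cosh^2r_-,\\
\cosh2r_1+\cosh2r_2&=2\cosh r_+\cosh r_-
\end{align*}
to obtain a perfect square,
\begin{equation}
\frac{\det(Q-\nu_*M_0)}{\Gamma_{11}\Gamma_{22}}=(\bar N\cosh r_--\nu_*\cosh r_+)^2 .
\end{equation}
For each real $r_-$, define $r_+>|r_-|$ by
\begin{equation}
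\cosh r_+=(\bar N/\nu_*)\cosh r_- .
\label{rplus}
\end{equation}
Then $Q-\nu_*M_0$ is singular and has positive entries. Its null vector can be written $w=(1,-\tau)^\tp$, with $\tau>0$ continuous in $r_-$. This vector is also an eigenvector of $M^\tp$ if
\begin{equation}
\Gamma_{12}\,(\tau+\tau^{-1})\sinh r_-=\Gamma_{22}-\Gamma_{11}.
\label{rminus}
\end{equation}
Since $\tau+\tau^{-1}\ge2$, the left side runs continuously from $-\infty$ to $+\infty$, and a solution exists. For equal spheres it is $r_-=0$.

Let $\mu$ be the corresponding eigenvalue, so that $\mu\,w^\tp w=w^\tp M_0w>0$. Equation~(\ref{U}) now yields
\begin{equation}
\mu\,w^\tp Uw=w^\tp Qw=\nu_*\,w^\tp M_0w=\mu\,\nu_*\,w^\tp w .
\end{equation}
The smaller eigenvalue of $U$ is therefore at most $\nu_*$. Choosing first $\varepsilon$ and then $\kappa$ large enough gives stable working points with $E_N$ arbitrarily close to $-\ln\nu_*$. This completes the proof of Eq.~(\ref{main}).

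The same limit is reached when only the cavity is driven, as in Ref.~\cite{ZSA}. The sign of the Kerr coefficient is set by the crystal orientation \cite{Bistability}, and we take $\Delta_1<0<\Delta_2$. Let $K_s=\varepsilon\sinh2r_s$ and $\delta_s=\pm(\varepsilon\cosh2r_s+2K_s)$. We seek a stationary solution with $2|\Delta_s||\langle m_s\rangle|^2=K_s$, for which $\tilde\delta_s$ is as in Eq.~(\ref{mirror}). With $\Omega_s=0$, Eq.~(\ref{qle}) requires
\begin{equation}
\langle m_s\rangle=\frac{-ig_s\langle a\rangle}{\gamma_s\pm id_s},\qquad d_s=\varepsilon e^{2r_s}.
\end{equation}
Both values $K_s$ are obtained by choosing $\Omega$ and the ratio $\Delta_2/\Delta_1$, which is $-1$ for equal spheres. For imaginary $\langle a\rangle$,
\begin{equation}
G_s=\pm K_s\frac{d_s^2-\gamma_s^2}{d_s^2+\gamma_s^2},\qquad
F_s=\frac{2K_s\gamma_sd_s}{d_s^2+\gamma_s^2}.
\end{equation}
As $\varepsilon\to\infty$, $G_s$ differs from Eq.~(\ref{mirror}) by $O(1/\varepsilon)$ and $F_s$ converges. The $F_s$ terms act on $\mathbf x$ and $\mathbf y$ with opposite signs and average to zero. Thus $M$ and $Q$ are unchanged.

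{\it Finite cavity leakage.--} For equal spheres the scheme can be solved without taking a limit. We set $\gamma_s=\gamma$, $g_s=g$, $C_s=C$, $r_s=r$ and $N_c=N$ in the working point (\ref{mirror}), and write $X_\pm,Y_\pm$ for the quadratures of $m_\pm$. The triples $(e^{2r}X_-,Y_+,X)$ and $(e^{-2r}Y_-,-X_+,Y)$ decouple, and both have the drift
\begin{equation}
A_3=\begin{pmatrix}-\gamma&\varepsilon&0\\-\varepsilon&-\gamma&-h\\0&h&-\kappa\end{pmatrix},\qquad h=\sqrt2g .
\end{equation}
Its symmetric part is negative definite, so the working point is stable for every $r$ and $\varepsilon$. The first triple has the covariance $N[1+(e^{4r}-1)\Theta]$, where $A_3\Theta+\Theta A_3^\tp=-\diag(2\gamma,0,0)$. We choose
\begin{equation}
\varepsilon^2=h^2+q,\qquad q=\gamma(\gamma+\kappa+h^2/\kappa).
\label{match}
\end{equation}
Direct substitution then confirms that
\begin{equation}
\Theta=\frac{1}{h^2+2q+2\gamma^2}
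\begin{pmatrix}q+2\gamma^2&-\gamma\varepsilon&0\\-\gamma\varepsilon&q&\gamma h\\0&\gamma h&\gamma h^2/\kappa\end{pmatrix}.
\end{equation}
Hence $\Theta_{11}+\Theta_{22}=1/(1+C')$, with $C'=g^2/(q+\gamma^2)$, or equivalently
\begin{equation}
1+\frac1{C'}=\Big(1+\frac1C\Big)\Big(1+\frac{2\gamma}{\kappa}\Big).
\label{Cprime}
\end{equation}
The quadratures $X_-$ and $Y_+$ are a canonical pair after transposition. Bounding a geometric mean by an arithmetic mean, we get
\begin{equation}
\nu\le\sqrt{V_{X_-X_-}V_{Y_+Y_+}}\le Ne^{-2r}\Big[1+\frac{e^{4r}-1}{2(1+C')}\Big].
\label{witness}
\end{equation}
The right side is smallest at $e^{4r}=1+2C'$, where
\begin{equation}
E_N\ge\ln\frac{1+C'}{N\sqrt{1+2C'}} .
\label{finite}
\end{equation}
This is $-\ln\nu_*$ with $C$ replaced by $C'$. The scheme is therefore close to the optimum (\ref{main}) once $\kappa\gg g,\gamma$.

A cavity with little leakage imposes a second limit. We derive it from the stationarity of $\det V$, a condition also used in Ref.~\cite{Linowski}. Multiplying the stationary Eq.~(\ref{lyap}) by $V^{-1}$ and taking the trace gives $\Tr(V^{-1}D)=-\Tr A=4\gamma+2\kappa$. The magnon block of $V^{-1}$ is at least $V_m^{-1}$. Moreover $\Tr V_m^{-1}\ge2/\nu$, because partial transposition preserves this trace, and the trace of a positive matrix is at least twice the sum of its symplectic eigenvalues. Thus $2\gamma N/\nu\le4\gamma+2\kappa$, that is,
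\begin{equation}
E_N\le\max\Big(0,\ \ln\frac{2+\kappa/\gamma}{N}\Big).
\label{leak}
\end{equation}
Only $\Tr A$ was used, so this holds for any quadratic Hamiltonian of the three modes. In particular, the strong-coupling value of Ref.~\cite{WC} cannot be improved.

Together, the two bounds fix the optimum up to a constant for any $g$, $\gamma$ and $\kappa$. To show this, we use the Kerr effect to imitate the couplings of Ref.~\cite{WC}. We keep sphere 2 as in Eq.~(\ref{mirror}), with $r_2=r$ and $0<\sinh r<1$, but take $L_1=\varepsilon J$ and $\delta_c=\varepsilon$. In the variables (\ref{xy}) with $r_1=0$, all three modes rotate together. For $b_s=(x_s+iy_s)/\sqrt2$, the averaged drift of (ii) is
\begin{equation}
\begin{split}
\dot b_1&=-\gamma b_1-ig\,\delta a,\\
\dot b_2&=-\gamma b_2-ig\,\delta a\sinh r,\\
\delta\dot a&=-\kappa\,\delta a-ig\,(b_1-b_2\sinh r),
\end{split}
\end{equation}
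and the three noise factors are $N$, $N\cosh2r$ and $N$.

The combination $b_1\sinh r-b_2$ simply decays at the rate $\gamma$. The mode $b=(b_1-b_2\sinh r)/\cosh r$ and the cavity obey $\dot b=-\gamma b-i\eta k\,\delta a$ and $\delta\dot a=-\kappa\,\delta a-ikb$, where $k=g\cosh r$ and $\eta=(1-\sinh^2r)/\cosh^2r$. As $r$ varies, $\eta$ takes every value in $(0,1)$, and for these values the averaged drift is stable. The noise factor of $b$ is
\begin{equation}
N_b=N\,\frac{1+\sinh^2r\cosh2r}{\cosh^2r}\le N\cosh^2r\le2N .
\end{equation}
The Lyapunov equation for $b$ and $\delta a$ gives, for both quadratures of $b$,
\begin{equation}
\begin{split}
V_b&=\frac{\gamma N_b}{\gamma+\kappa}
+\frac{\kappa^2\gamma N_b+\eta^2k^2\kappa N}{(\gamma+\kappa)(\gamma\kappa+\eta k^2)}\\
&\le N\Big(\frac{2\gamma}{\kappa}+\frac1{\eta C}+\eta\Big).
\end{split}
\end{equation}
These quadratures are a canonical pair after transposition, so $\nu\le V_b$. For $C>1$ we take $\eta=C^{-1/2}$ and obtain $\nu\le2N(\gamma/\kappa+C^{-1/2})$.

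We combine this with Eqs.~(\ref{main}) and (\ref{leak}), using $(1+C)/\sqrt{1+2C}\le1+\sqrt C$. At zero temperature and fixed $g$, $\gamma$ and $\kappa$, the result is
\begin{equation}
\frac{\xi}{4}\le\sup e^{E_N}\le2+\xi,\qquad \xi=\min\Big(\frac\kappa\gamma,\sqrt C\Big),
\label{sandwich}
\end{equation}
where the lower bound is trivial for $C\le1$. The largest value of $\xi$ is $(g/\gamma)^{2/3}$, at $\kappa=(g^2\gamma)^{1/3}$. For $g>\gamma$ and freely chosen leakage, the best stationary entanglement is therefore $\frac23\ln(g/\gamma)+O(1)$.

These formulas are easily evaluated for experimental parameters. Reference~\cite{ZSA} uses $g/2\pi=41$~MHz and $\gamma/2\pi=8.8$~MHz. For its cavity with $\kappa/2\pi=1.9$~MHz, Eq.~(\ref{leak}) gives $E_N<0.80$ at any drive power. For $\kappa/2\pi=70$~MHz, Eq.~(\ref{main}) gives $E_N<0.39$. With so broad a magnon line, Eq.~(\ref{finite}) guarantees only $E_N\ge0.21$ at the best leakage $\kappa=\sqrt2g$. Large values require $g\gg\gamma$.

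Take instead $\gamma/2\pi=0.55$~MHz, the half-width measured in Ref.~\cite{Tabuchi}, with $g/2\pi=15$~MHz and $\kappa=\sqrt2g$. Then $\varepsilon=\kappa+\gamma$ and $C'\simeq9.4$. The working point has $|\tilde\delta_s|/2\pi\simeq51$~MHz and $|G_s|/2\pi\simeq46$~MHz, and at zero temperature $E_N\ge0.84$. This exceeds the limit $\ln2$ of a stable two-mode squeezing interaction \cite{WC}.

To check the magnon description, we adopt $|\Delta_s|/2\pi=1~\mu$Hz for a sphere of diameter $40~\mu$m \cite{ZSA}. The example then needs $|\langle m_s\rangle|^2\simeq2.3\times10^{13}$, about $3\%$ of the saturation value $7.07\times10^{14}$. At $10$~GHz each sphere absorbs about $1$~mW. Heating is thus a serious concern, as in other Kerr schemes \cite{Review}. It enters our formulas through $N$, which we do not predict. We have also not treated spin-wave instabilities or switching between coexisting mean-field solutions.

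Verification does not require the full covariance matrix. By Eq.~(\ref{witness}), the variances of the two commuting quadratures $X_-$ and $Y_+$ already certify the value in Eq.~(\ref{finite}). They could be read out with weak probe fields and homodyne detection, as discussed in Ref.~\cite{ZSA}.

{\it Conclusion and remarks.--} We have found the exact supremum of the entanglement between two Kerr magnon modes in a common cavity at given cooperativities, Eq.~(\ref{main}). A single tone approaches it in the steady state, and neither modulation nor transient operation can exceed it. For equal spheres the scheme has a closed-form solution that is stable at any Kerr strength. When the leakage is fixed as well, Eq.~(\ref{sandwich}) determines the optimal $E_N$ only up to an additive constant, and its exact value remains open.

The bound (\ref{main}) assumes Gaussian fluctuations, thermal inputs and an excitation-conserving coupling to one cavity mode. Squeezed inputs, additional modes and counter-rotating couplings lie outside it. The derivation uses no property specific to magnons, so it applies equally to parametrically driven superconducting or optical resonators that share a lossy linear mode.

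\end{document}
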